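\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ASM}{\operatorname{ASM}}
\newcommand{\AST}{\operatorname{AST}}
\newcommand{\QAST}{\operatorname{QAST}}
\newcommand{\DASASM}{\operatorname{DASASM}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Extreme DASASMs of odd order: a short proof]
{Alternating sign triangles and extreme DASASMs of odd order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer, Behrend and Fischer proved that the number of $-1$'s and the inversion
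number have the same joint distribution on alternating sign triangles as on
alternating sign matrices. We give a short proof that assumes nothing beyond
partial fractions and the Vandermonde determinant. A relation between
$2\times2$ matrices yields one formula for both shapes. The formula for the
triangle is then summed and recognized as the formula for the square. The same
calculation counts the odd order diagonally and antidiagonally symmetric
alternating sign matrices with a maximal number of $1$'s, or a minimal number
of $0$'s, on the diagonals.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (ASM) is a square matrix whose rows and
columns have sum $1$ and have all partial sums in $\{0,1\}$. More generally,
consider an array in which each row occupies an interval of the columns of the
row above it. We call the array \emph{admissible} if every row has sum $1$ and
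all partial sums, of rows from the left and of columns from the top, lie in
$\{0,1\}$. The ASMs are the admissible square arrays. An \emph{alternating
sign triangle} (AST) of order $n$ is an admissible array with centered rows of
lengths $2n-1,2n-3,\ldots,1$. Here are an ASM and an AST of order $3$.
\begin{equation}\label{example}
\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}
\qquad\qquad
\begin{matrix}0&0&1&0&0\\&1&-1&1&\\&&1&&\end{matrix}
\end{equation}
Mills, Robbins and Rumsey \cite{MRR83} conjectured that there are
$\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$ ASMs of order $n$. This was proved by
Zeilberger \cite{Zei96}, and again by Kuperberg \cite{Kup96} by means of the
six-vertex model.

ASTs arose from the \emph{diagonally and antidiagonally symmetric} ASMs
(DASASMs) of odd order, which were counted by Behrend, Fischer and Konvalinka
\cite{BFK17}. We write $\ASM(n)$, $\AST(n)$ and $\DASASM(n)$ for the sets of
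objects of order $n$, and assume $n\ge1$. The \emph{fundamental triangle} of
$A\in\DASASM(2n+1)$ consists of the entries $A_{i,j}$ with
$i\le j\le 2n+2-i$. Let $\N_\alpha(A)$ be the number of its entries that are
equal to $\alpha$ and lie on the diagonal or the antidiagonal of $A$. Ayyer,
Behrend and Fischer \cite{ABF20} studied the matrices for which one of these
statistics is extreme.

\subsection{Case $\N_{-1}(A)=n$}
Deleting the diagonals from the fundamental triangle identifies these matrices
with the ASTs of order $n$, see Lemma~\ref{extreme}. For an entry of an
admissible array $T$, let $h$ be the sum of the entries to its left and $v$
the sum of the entries above it. Put
\[
\mu(T)=\#\{\text{entries $-1$ of $T$}\},\qquad
\inv(T)=\tfrac12\,\#\{\text{entries $0$ of $T$ with $h=v$}\}.
\]
On ASTs, these are the statistics $\mu_\nabla$ and $\inv_\nabla$ of
\cite{ABF20}, with the two vertex types that define $\inv_\nabla$ written in
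terms of partial sums. On ASMs, $\inv$ is the usual inversion number, see
Subsection~\ref{inversion}. Both arrays in \eqref{example} have $\mu=\inv=1$.
Our aim is a short proof of the main theorem of \cite{ABF20} in its
two-parameter form.

\begin{theo}[{\cite[Theorems 1.2 and 5.5]{ABF20}}]\label{main}
For all $m$ and $i$,
\[
|\{A\in\ASM(n)\mid\mu(A)=m,\ \inv(A)=i\}|
=|\{T\in\AST(n)\mid\mu(T)=m,\ \inv(T)=i\}|.
\]
In particular, the $A\in\ASM(n)$ with $\mu(A)=m$ are equinumerous with the
$A\in\DASASM(2n+1)$ that satisfy $\N_{-1}(A)=n$ and have $m+n$ entries $-1$ in
the fundamental triangle.
\end{theo}

Both proofs in \cite{ABF20} deform the triangle into a six-vertex model with
spectral parameters and boundary weights. They derive the symmetry of its
partition function from the Yang--Baxter and reflection equations, verify a
determinant formula by interpolation, and compare the result with the
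Izergin--Korepin formula \cite{Ize87}.

A second approach, due to Fischer \cite{Fis19a,Fis19b} and extended to the
statistic $\mu$ by H\"ongesberg \cite{Hon20}, is the one closest to ours. It
starts from the operator formula for monotone triangles and its truncated
version \cite{Fis06,Fis18}, applies a Littlewood-type identity, and arrives at
plane partitions. The way back to ASMs is through a further theorem, such as
those of \cite{Zei96,BDZ12}, and the inversion number is not tracked.
Recently, Gangl \cite{Gan26} used constant terms and Zeilberger's averaging
argument to compare ASMs and ASTs with prescribed zero regions, without the
statistics $\mu$ and $\inv$.

We keep the plan of the second approach, which is to prescribe the column sums
and then sum over them. Two steps make the proof short. First, a relation
between $2\times2$ matrices (Lemma~\ref{local}) replaces the calculus of
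truncated monotone triangles. It treats the square and the triangle together,
with both statistics. Second, the pair factor $\rho$ in the Littlewood-type
identity satisfies $\rho(z,x)=z$ at the evaluation point $x$, and this leads
from the triangle straight to the square (Proposition~\ref{astH}). No
Yang--Baxter equation, reflection equation, Izergin--Korepin formula or plane
partition is needed. The two algebraic identities that we use,
Lemmas~\ref{littlewood} and~\ref{detlem}, are known from \cite{Fis23} and
\cite{AFKNT20}, and we prove both in full.

\subsection{Cases $\N_1(A)=n+1$ and $\N_0(A)=n$}
Two further results of \cite{ABF20} come with little extra work.

\begin{theo}[{\cite[Theorem 1.3]{ABF20}}]\label{maxone}
The $A\in\DASASM(2n+1)$ with $\N_1(A)=n+1$ are equinumerous with the
cyclically symmetric plane partitions in an $n\times n\times n$ box.
\end{theo}

For this theorem we quote from Andrews \cite{And79} that the number of these
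plane partitions is
\begin{equation}\label{andrews}
\det_{0\le i,j\le n-1}\left(\delta_{i,j}+\binom{i+j}{i}\right).
\end{equation}

\begin{cor}[{\cite[Corollary 1.4]{ABF20}}]\label{minzero}
The $A\in\DASASM(2n+1)$ with $\N_0(A)=n$ are equinumerous with the ASMs of
order $n+1$.
\end{cor}

The case $\N_0(A)=2n$ is the subject of a separate result
\cite[Theorem 1.5]{ABF20}, which we do not reprove.

\subsection{Outline of the paper}
Section~\ref{basics} translates extreme DASASMs into admissible arrays.
Section~\ref{partition} computes the generating function of admissible arrays
with given column sums. Theorem~\ref{main} is proved in
Section~\ref{triangles}, and Theorem~\ref{maxone} in Section~\ref{quasi}.

\section{Basics: Extreme configurations and the inversion number}\label{basics}

The observations in this section go back to \cite{ABF20}. We derive them from
partial sums.

\subsection{Extreme configurations}
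A \emph{quasi alternating sign triangle} is defined like an AST, except that
its bottom entry may also be $0$. Let $\QAST(n)$ be the set of those of order
$n$. Removing the bottom entry shows that
\begin{equation}\label{qastcount}
|\QAST(n)|=\sum_T\,(2-\text{sum of the central column of $T$}),
\end{equation}
where $T$ runs over the admissible arrays with $n-1$ centered rows of lengths
$2n-1,\ldots,5,3$.

\begin{lem}\label{extreme}
The subsets of $\DASASM(2n+1)$ defined by $\N_{-1}=n$, by $\N_0=n$ and by
$\N_1=n+1$ are in bijection with $\AST(n)$, $\AST(n+1)$ and $\QAST(n)$,
respectively. The first bijection deletes the diagonals from the fundamental
triangle.
\end{lem}

\begin{proof}
The fundamental triangle consists of the central entry $c$, of $2n$ further
entries on the diagonals, called \emph{side entries}, and of the
\emph{interior}. For $i\le n+1$, row $i$ of the matrix is read in the triangle
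by going down column $i$, along row $i$ and up column $2n+2-i$. A filling of
the triangle comes from a DASASM exactly when these $n+1$ words have sum $1$
and partial sums in $\{0,1\}$. In particular, $c=\pm1$ and the entries above
$c$ add up to $(1-c)/2$. If $d$ is a side entry and $v_d$ is the sum above it,
then $(v_d,d)$ is $(0,0)$, $(0,1)$, $(1,-1)$ or $(1,0)$, and $2v_d+d$ is $0$,
$1$, $1$ or $2$, respectively. Adding the first $n$ words, with the interior
summed by columns, gives
\begin{equation}\label{balance}
n=\frac{1-c}{2}+\sum_d\,(2v_d+d).
\end{equation}

\emph{Case $\N_{-1}=n$.} By \eqref{balance}, this holds if and only if
$v_d+d=0$ for all side entries. The interior is then an AST. Conversely, an
AST is completed by $d=-v_d$ and $c=-1$.

\emph{Case $\N_0=n$.} This holds if and only if $c=1$ and the pair $(1,0)$
does not occur. Changing the side entries $-1$ to $0$ gives an AST of order
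$n+1$. The inverse map changes each side entry $0$ with $v_d=1$ to $-1$.

\emph{Case $\N_1=n+1$.} This holds if and only if all columns of the interior
have sum $0$. In each of the first $n-1$ rows, remove the two side entries and
add each of them to its neighbor in the row. This produces an array $T$ as in
\eqref{qastcount}. The step can be reversed for every such $T$, because the
removed entries are its non-central column sums. Row $n$ of the fundamental
triangle is $(1,-1,1)$ if the central column of $T$ has sum $1$, and is either
$(1,0,0)$ or $(0,0,1)$ otherwise. Now use \eqref{qastcount}.
\end{proof}

Thus the first assertion of Theorem~\ref{main} implies the second one, as well
as Corollary~\ref{minzero}.

\subsection{The inversion number}\label{inversion}
The usual inversion number of $A\in\ASM(n)$ is
$\sum_{i'<i,\,j'\le j}A_{i',j}A_{i,j'}$. This is the sum of $v(h+t)$ over all
entries $t$ of $A$, so it counts the zeros with $h=v=1$. The quantity
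$h+v+t-1$ is $1$ at these zeros, is $-1$ at the zeros with $h=v=0$, and
vanishes elsewhere. Its total is $\binom n2+\binom n2+n-n^2=0$. Hence the two
kinds of zeros are equally frequent, and the usual inversion number is
$\inv(A)$.

\section{Weights, a local equation and the partition function}\label{partition}

\subsection{Weights and the shuffle product}
Fix non-zero complex numbers $x$ and $y$. Give each $-1$ the weight $y$, each
$0$ with $h=v$ the weight $x$, and all other entries the weight $1$. An
admissible array $T$ then has weight $x^{2\inv(T)}y^{\mu(T)}$. Let $Z_{\ASM}$
and $Z_{\AST}$ be the total weights of $\ASM(n)$ and $\AST(n)$. We have to
show that $Z_{\ASM}=Z_{\AST}$.

Define $w$ by $y=1+wx+x^2$, and set
\[
S(z,z')=1+wz+zz',\qquad \omega(z,z')=\frac{S(z,z')}{z'-z},\qquad
a(z)=\omega(z,x),\qquad b(z)=\omega(x,z).
\]
Since $S(x,x)=y\ne0$, both $1/a$ and $1/b$ vanish at $z=x$. We abbreviate
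\[
\omega_{I,J}=\prod_{i\in I,\,j\in J}\omega(z_i,z_j),\qquad
\Delta=\prod_{i<j}(z_j-z_i).
\]
By a \emph{function} we mean a quotient of formal power series in the $z_i-x$.
A function $F$ is \emph{regular} if it is a power series, and then
$\langle F\rangle=F(x,\ldots,x)$ denotes its constant term.

The \emph{shuffle product} of symmetric functions $F$ and $G$, in $m$ and
$n-m$ variables, is
\[
(F\star G)(z_1,\ldots,z_n)
=\sum_{\substack{I\sqcup J=\{1,\ldots,n\}\\|I|=m}}F(z_I)\,G(z_J)\,\omega_{I,J}.
\]
Products of this kind are due to Feigin and Odesskii \cite{FO97}; see
\cite{GGMW23} for another use in the six-vertex model. Scalars count as
functions of no variables. The product is associative, and for functions of
one variable it reads
\begin{equation}\label{shuffle}
f_1\star\cdots\star f_n=\sum_{\pi\in\mathfrak S_n}\ \prod_{i}f_i(z_{\pi(i)})
\prod_{i<j}\omega(z_{\pi(i)},z_{\pi(j)}).
\end{equation}
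A shuffle product of regular functions is regular. Indeed, multiplying it by
$\Delta$ gives an antisymmetric power series, and such a series is divisible
by $\Delta$. For regular $f_i$, grouping the terms of \eqref{shuffle} by
$r=\pi^{-1}(n)$ gives
\begin{equation}\label{branch}
(f_1\star\cdots\star f_n)\big|_{z_n=x}
=\sum_{r=1}^n f_r(x)\,(af_1)\star\cdots\star(af_{r-1})
\star(bf_{r+1})\star\cdots\star(bf_n).
\end{equation}
We shall see that this substitution corresponds to removing the bottom row of
an array.

\subsection{The local equation}
For $k\in\mathbb Z$, let $e_k(z)=z^k$ and $\gamma_k(z)=yz^k/(x-z)$. Note that
$e_0$ is a function of one variable and differs from the scalar $1$. Define
\begin{gather*}
M_k^0=\begin{pmatrix}x&0\\ye_k&1\end{pmatrix},\qquad
M_k^1=\begin{pmatrix}e_k&1\\0&xe_k\end{pmatrix},\\
U_k^0=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad
U_k^1=\begin{pmatrix}xae_k&1\\0&be_k\end{pmatrix},\qquad
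G_k=\begin{pmatrix}1&0\\\gamma_k&1\end{pmatrix},
\end{gather*}
with rows and columns indexed by $0,1$. The matrix $M_k^\epsilon$ lists the
possibilities for an entry $t$ in column $k$ with $v+t=\epsilon$: in position
$(h,h+t)$ it has the weight of $t$, multiplied by $e_k$ if $v=1$. The next
lemma makes these matrices upper triangular, in the spirit of Baxter's
propagation through a vertex \cite{Bax82}.

\begin{lem}\label{local}
For $\epsilon=0,1$, we have $M_k^\epsilon\star G_{k+1}=G_k\star U_k^\epsilon$.
\end{lem}

\begin{proof}
The non-trivial entries state that
\[
ye_k+\gamma_{k+1}=x\gamma_k,\qquad e_k+\gamma_{k+1}=xae_k,\qquad
xe_k=\gamma_k+be_k,\qquad e_k\star\gamma_{k+1}=\gamma_k\star(ae_k).
\]
The first three are immediate from the definitions. For the fourth, observe
that
\[
\gamma_k(z)\,a(z')e_k(z')-e_k(z)\,\gamma_{k+1}(z')
=\frac{y\,(zz')^k\,S(z',z)}{(x-z)(x-z')}.
\]
After multiplication by $\omega(z,z')$ this is antisymmetric in $z$ and $z'$,
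so its symmetrization is $0$.
\end{proof}

\subsection{The partition function}
Let $[\alpha_1,\beta_1]\subseteq[\alpha_2,\beta_2]\subseteq\cdots$ be an
infinite sequence of intervals of integers. For an element $k$ and a subset
$K=\{k_1<\cdots<k_n\}$ of their union, put
\[
\varphi_k=e_k\;a^{-\#\{i\,\mid\,k<\alpha_i\}}\;b^{-\#\{i\,\mid\,k>\beta_i\}},
\qquad \varphi_K=\varphi_{k_1}\star\cdots\star\varphi_{k_n}.
\]
These functions are regular. Consider the admissible arrays with $n$ rows
whose $i$-th row \emph{from the bottom} occupies the columns
$[\alpha_i,\beta_i]$. Let $Z(K)$ be the total weight of those in which $K$ is
the set of columns with sum $1$. The following is a two-parameter form of the
formulas for truncated monotone triangles in \cite{Fis18,Hon20}.

\begin{prop}\label{formula}
We have $\langle\varphi_K\rangle=x^{\alpha_1+\cdots+\alpha_n}Z(K)$.
\end{prop}

\begin{proof}
We use induction on $|K|$. Both sides are $1$ if $K$ is empty. Write
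$[\alpha,\beta]=[\alpha_1,\beta_1]$, and let $\varphi'_k$ be the functions for
the sequence with this first interval removed. Let $K^-$ and $K^+$ be the
parts of $K$ to the left and to the right of $[\alpha,\beta]$. Then
\begin{itemize}
\item $\varphi_k(x)=0$ and $a\varphi_k=\varphi'_k$ for $k\in K^-$,
\item $\varphi_k(x)=0$ and $b\varphi_k=\varphi'_k$ for $k\in K^+$,
\item $\varphi_k=\varphi'_k=e_k$ for $k\in[\alpha,\beta]$.
\end{itemize}
Put $(M_k,U_k)=(M_k^1,U_k^1)$ if $k\in K$, and $(M_k,U_k)=(M_k^0,U_k^0)$
otherwise. The $(0,1)$ entry of $U_\alpha\star\cdots\star U_\beta$ has one
term for each $k\in K\cap[\alpha,\beta]$. This term is $x^{k-\alpha}$ times
the shuffle product of the $ae_j$ with $j<k$ and the $be_j$ with $j>k$, where
$j$ runs through $K\cap[\alpha,\beta]$ in increasing order. Therefore
\eqref{branch} says that
\[
\varphi_K\big|_{z_n=x}=x^\alpha\,\varphi'_{K^-}\star
(U_\alpha\star\cdots\star U_\beta)_{0,1}\star\varphi'_{K^+}.
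\]
By Lemma~\ref{local},
$M_\alpha\star\cdots\star M_\beta\star G_{\beta+1}
=G_\alpha\star U_\alpha\star\cdots\star U_\beta$.
Multiplying a matrix on either side by some $G_k$ does not change its $(0,1)$
entry, so we may replace $U$ by $M$ in the last display. By the meaning of the
matrices $M_k$, we obtain
\[
\varphi_K\big|_{z_n=x}=x^\alpha\sum_{\mathbf t}\,
(\text{weight of }\mathbf t)\;\varphi'_{K'}.
\]
Here $\mathbf t$ runs over the rows on $[\alpha,\beta]$, with sum $1$ and
partial sums in $\{0,1\}$, for which $\mathbf 1_K-\mathbf t$ is the indicator
vector of a set $K'$. These are the possible bottom rows, and $K'$ is the set
of columns with sum $1$ in the array above $\mathbf t$. Take constant terms
and apply the induction hypothesis.
\end{proof}

\section{Maximal number of $-1$'s: From triangles to matrices}\label{triangles}

For the square, take every interval equal to $[0,n-1]$.
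Proposition~\ref{formula} gives
\begin{equation}\label{asm}
Z_{\ASM}=\langle e_0\star e_1\star\cdots\star e_{n-1}\rangle.
\end{equation}
For the triangle, take $[\alpha_i,\beta_i]=[1-i,i-1]$. Then $\varphi_{-k}=X^k$
and $\varphi_k=Y^k$ for $k\ge0$, where
\[
X(z)=\frac1{z\,a(z)}=\frac{x-z}{z\,S(z,x)},\qquad
Y(z)=\frac z{b(z)}=\frac{z(z-x)}{S(x,z)}.
\]
Summing over all $n$-element sets $K\subseteq\mathbb Z$, we find
\begin{equation}\label{ast}
Z_{\AST}=x^{\binom n2}\Bigl\langle\,\sum_{m=0}^nL_m\star R_{n-m}\Bigr\rangle,
\end{equation}
where $L_0=R_0=1$ and
\[
L_m=\sum_{k_1>\cdots>k_m\ge1}X^{k_1}\star\cdots\star X^{k_m},\qquad
R_m=\sum_{0\le k_1<\cdots<k_m}Y^{k_1}\star\cdots\star Y^{k_m}.
\]
These sums converge as formal power series: since $X(x)=Y(x)=0$, each term has
order at least $k_1+\cdots+k_m-\binom m2$.

\subsection{The two halves of the triangle}
Define the symmetric functions
\[
P(z,z')=z+z'-x+(w+x)zz',\qquad Q(z,z')=1+wx+x(z+z')-zz',\qquad \rho=P/Q.
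\]
They satisfy
\begin{equation}\label{key}
P(z,x)=yz,\qquad Q(z,x)=y,\qquad \rho(z,x)=z.
\end{equation}
In particular, all three and their reciprocals are regular. Up to a change of
variables, the next lemma is Fischer's identity \cite[Eq.~(1.5)]{Fis23}, which
extends identities of \cite{Fis19a,Hon20}. The recursion in the proof is the
one used in \cite{Fis23}; here it is verified by partial fractions.

\begin{lem}\label{littlewood}
With $X_i=X(z_i)$ and $Y_i=Y(z_i)$, we have
\[
R_m=\prod_{i=1}^m\frac1{1-Y_i}\prod_{i<j}\rho(z_i,z_j),\qquad
L_m=\prod_{i=1}^m\frac{X_i}{1-X_i}\prod_{i<j}\frac1{\rho(z_i,z_j)}.
\]
\end{lem}

\begin{proof}
Separating the terms with $k_1>0$ from those with $k_1=0$ gives
\[
R_m=Y_1\cdots Y_m\,R_m+\sum_{i=1}^m
R_{m-1}(z_1,\ldots,\widehat{z_i},\ldots,z_m)\prod_{j\ne i}Y_j\,\omega(z_i,z_j).
\]
This determines $R_m$ from $R_{m-1}$. The stated product satisfies the same
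recursion provided that
\begin{equation}\label{need}
1=Y_1\cdots Y_m+\sum_{i=1}^m(1-Y_i)\prod_{j\ne i}Y_j\,
\frac{\omega(z_i,z_j)}{\rho(z_i,z_j)}.
\end{equation}
Put $\xi_i=S(x,z_i)/S(z_i,z_i)$ and $\eta_i=z_i(z_i-x)/S(z_i,z_i)$, so that
$Y_i=\eta_i/\xi_i$. Expanding the numerators shows that
\[
\xi_j-\eta_i=\frac{S(z_i,z_j)\,Q(z_i,z_j)}{S(z_i,z_i)\,S(z_j,z_j)},\qquad
\eta_j-\eta_i=\frac{(z_j-z_i)\,P(z_i,z_j)}{S(z_i,z_i)\,S(z_j,z_j)}.
\]
The quotient of these two expressions is $\omega(z_i,z_j)/\rho(z_i,z_j)$.
Hence \eqref{need} is the partial fraction expansion
\[
\prod_{j=1}^m\frac{\xi_j-s}{\eta_j-s}
=1+\sum_{i=1}^m\frac{\xi_i-\eta_i}{\eta_i-s}
\prod_{j\ne i}\frac{\xi_j-\eta_i}{\eta_j-\eta_i},
\]
taken at $s=0$ and multiplied by $Y_1\cdots Y_m$.

Now replace $x$ and all $z_i$ in the formula for $R_m$ by their reciprocals,
keeping $w$ fixed. This turns $Y$ into $X$ and $\rho$ into $1/\rho$. It also
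reverses shuffle products, because $\omega(1/z,1/z')=\omega(z',z)$.
Multiplying the result by $X_1\cdots X_m$ gives the formula for $L_m$.
\end{proof}

\subsection{The AST partition function}
For regular functions $f$ and $g$ of one variable, let
\[
H(f,g)=\sum_{I\sqcup J=\{1,\ldots,n\}}\omega_{I,J}
\prod_{i\in I}f(z_i)\prod_{j\in J}g(z_j).
\]
This is a sum of shuffle products of regular functions, so it is regular.

\begin{prop}\label{astH}
We have $(xy)^nZ_{\AST}=\bigl\langle H\bigl(x-z,\;z^nS(x,z)\bigr)\bigr\rangle$.
\end{prop}

\begin{proof}
Insert Lemma~\ref{littlewood} into \eqref{ast}, using
\[
\frac X{1-X}=\frac{x-z}{P(z,z)},\qquad
\frac1{1-Y}=\frac{S(x,z)\,\rho(z,z)}{P(z,z)}.
\]
For $i<j$, the factor $\rho(z_i,z_j)$ occurs in the term indexed by $(I,J)$
with exponent $|\{i,j\}\cap J|-1$. Consequently,
\begin{equation}\label{merge}
\prod_iP(z_i,z_i)\prod_{i<j}\rho(z_i,z_j)\cdot\sum_{m=0}^nL_m\star R_{n-m}
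=H\Bigl(x-z,\;S(x,z)\prod_{k=1}^n\rho(z,s_k)\Bigr)\Big|_{s_k=z_k},
\end{equation}
where $s_1,\ldots,s_n$ are new variables. By \eqref{ast} and \eqref{key}, the
left-hand side has constant term $(xy)^nZ_{\AST}$.

Before the substitution, the right-hand side is a power series in all the
$z_i-x$ and $s_k-x$, since its product with $\Delta$ is such a series and is
antisymmetric in the $z_i$. Its constant term is therefore the same whether we
put $s_k=z_k$ or $s_k=x$. With the second choice, $\prod_k\rho(z,s_k)$ becomes
$z^n$ by \eqref{key}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
It remains to expand one determinant in two ways. Put $p_i=z_i+w+1/x$ and
$q_i=1/x-1/z_i$, so that
\begin{equation}\label{pq}
p_j-p_i=z_j-z_i,\qquad q_j-q_i=\frac{z_j-z_i}{z_iz_j},\qquad
p_j-q_i=\frac{S(z_i,z_j)}{z_i}.
\end{equation}
We claim that
\begin{equation}\label{Hdet}
H(f,g)=\frac1\Delta\det_{1\le i,j\le n}
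\bigl(f(z_i)\,z_i^{n-1}q_i^{j-1}+g(z_i)\,p_i^{j-1}\bigr).
\end{equation}
To see this, choose the first summand in the rows $i\in I$ and the second in
the rows $i\in J$. After the row factors are taken out, a Vandermonde
determinant remains, and by \eqref{pq} it equals
$\Delta\,\omega_{I,J}\prod_{i\in I}z_i^{1-n}$.

The second expansion is due to Aigner, Fischer, Konvalinka, Nadeau and Tewari
\cite[Section~3]{AFKNT20}, who applied it to ASMs. The proof is essentially
theirs.

\begin{lem}\label{detlem}
For arbitrary $p_i$ and $q_i$,
\[
\det_{1\le i,j\le n}\bigl(p_i^j-q_i^j\bigr)
=\sum_{\pi\in\mathfrak S_n}\sgn\pi\prod_{1\le i\le j\le n}
\bigl(p_{\pi(j)}-q_{\pi(i)}\bigr).
\]
\end{lem}

\begin{proof}
Let $\chi(s)=\prod_{k=1}^n(s-q_k)$. By adding multiples of the other columns,
we can change the entries of the last column to
$\chi(p_i)-\chi(q_i)=\prod_k(p_i-q_k)$. Expand along this column. By
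induction, row $i$ contributes the terms with $\pi(n)=i$.
\end{proof}

For $f=x-z$ and $g=z^nS(x,z)$, the matrix entry in \eqref{Hdet} is
$xz_i^n(p_i^j-q_i^j)$. Lemma~\ref{detlem}, together with \eqref{pq} and
\eqref{shuffle}, now gives
\begin{align*}
H\bigl(x-z,\;z^nS(x,z)\bigr)
&=\frac{x^n(z_1\cdots z_n)^n}{\Delta}\sum_{\pi\in\mathfrak S_n}\sgn\pi
\prod_{i\le j}\frac{S(z_{\pi(i)},z_{\pi(j)})}{z_{\pi(i)}}\\
&=x^n\prod_{i=1}^nS(z_i,z_i)\cdot(e_0\star e_1\star\cdots\star e_{n-1}).
\end{align*}
Take constant terms. By Proposition~\ref{astH} and \eqref{asm}, the result is
$(xy)^nZ_{\AST}=(xy)^nZ_{\ASM}$. Thus the polynomials $Z_{\AST}$ and
$Z_{\ASM}$ agree for all non-zero $x$ and $y$, and comparing coefficients
proves Theorem~\ref{main}.\qed

\section{Maximal number of $1$'s: Proof of Theorem~\ref{maxone}}\label{quasi}

Let $x=y=1$, so that $w=-1$. Then $X=(1-z)/z$, $S(1,z)=z$ and $a+b=e_0$.
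Define $\widetilde L_m$ like $L_m$, but with $k_m\ge0$, so that
$\widetilde L_m=L_m/(X_1\cdots X_m)$. The function
$F=\sum_m\widetilde L_m\star R_{n-m}$ is the part in $n$ variables of
\[
\sum_{K^-,K^+}\varphi_{K^-}\star(1+2e_0+e_0\star e_0)\star\varphi_{K^+},
\]
where $K^-$ and $K^+$ run over the finite sets of negative and of positive
integers. By \eqref{branch}, $F|_{z_n=1}$ is the part in $n-1$ variables of
\[
\sum_{K^-,K^+}\varphi'_{K^-}\star(2+e_0)\star\varphi'_{K^+},
\]
where $\varphi'$ refers to the intervals $[-i,i]$, $i\ge1$. Hence
$\langle F\rangle=|\QAST(n)|$, by Proposition~\ref{formula} and
\eqref{qastcount}.

The proof of Proposition~\ref{astH} applies to $F$, with $x-z$ replaced by
$(x-z)/X=z$. It gives $\langle F\rangle=\langle H(z,z^{n+1})\rangle$. Now use
\eqref{Hdet}, where $p_i=z_i$ and $q_i=(z_i-1)/z_i$, and drop the row factors
$z_i^{n+1}$, which have constant term $1$. We obtain
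\[
|\QAST(n)|=\Bigl\langle\frac1\Delta\det_{1\le i,j\le n}
\Bigl(z_i^{j-1}+\frac{(z_i-1)^{j-1}}{z_i^{j}}\Bigr)\Bigr\rangle
=\det_{0\le i,j\le n-1}\left(\binom ji+(-1)^{i-j}\binom ij\right).
\]
The last step holds because $\langle\det(f_j(z_i))/\Delta\rangle$ is the
determinant of the first $n$ Taylor coefficients of $f_1,\ldots,f_n$ at $z=1$.

The last matrix is $B^{\mathsf T}+B^{-1}$, where $B=\bigl(\binom ij\bigr)$ has
determinant $1$. Multiplying it by $B$ on the left gives the matrix in
\eqref{andrews}, since $\sum_k\binom ik\binom jk=\binom{i+j}i$. Together with
Lemma~\ref{extreme}, this proves Theorem~\ref{maxone}.\qed

\end{document}
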